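# The Elliptic Painlevé Equation as a Reduction of the Lattice Potential KdV Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify a $(4,4)$-reduction of the non-autonomous lattice potential Korteweg–de Vries equation with Sakai's elliptic Painlevé equation, with all parameters free. The lattice parameters are values of the Weierstrass function, and periodicity is replaced by a local interpolation constraint. The same construction gives the multiplicative and additive discrete Painlevé equations with $E_8^{(1)}$ symmetry. We realize the whole affine Weyl group on the reduced solutions and give a family of explicit solutions.

*2020 Mathematics Subject Classification:* 39A36; 39A14; 33E17

## 1 Introduction

Many discrete Painlevé equations are known to govern finite-dimensional families of solutions of integrable lattice equations [6, 8, 10, 12, 15]. It is natural to ask how far up Sakai's classification [18] this correspondence reaches. Ormerod [12] showed that a periodic $(4,2)$-reduction of the lattice potential Korteweg–de Vries (KdV) equation,

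$$(w_{l,m}-w_{l+1,m+1})(w_{l+1,m}-w_{l,m+1})=p_l-q_m, \tag{1.1}$$

is the additive Painlevé equation with $E_6^{(1)}$ symmetry. He suggested that (1.1) should give all the additive equations, and that the elliptic equation with all its parameters would call for a $(4,4)$-reduction of the most general quad equation, Q4.

Our aim is to show that (1.1) already reaches the top of the classification. We treat the elliptic, multiplicative and additive cases together by letting

$$[z]=\sigma(z),\ \sin z\ \text{ or }\ z,\qquad \kappa(z)=(\log[z])''=-\wp(z),\ -\sin^{-2}z\ \text{ or }\ -z^{-2}.$$

Let $\Theta_d(s)$ be the span of the products $[z-z_1]\cdots[z-z_d]$ with $z_1+\dots+z_d=s$. Given parameters $a=(a_1,\dots,a_8)$ and a step $h$, put

$$2s=a_1+\dots+a_8-h,\qquad U(z)=\prod_{i=1}^8[z-a_i].$$

The unknowns of the Painlevé equation are $f_k\in\Theta_2(s+kh)$ and $g_k\in\Theta_2(-kh)$. Each is taken up to a constant factor, so each is a point of a projective line. The equation is

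$$\frac{f_k(x)f_{k+1}(x)}{f_k(x')f_{k+1}(x')}=\frac{U(x)}{U(x')},\qquad g_k\propto[z-x][z-x'],\quad x+x'=-kh, \tag{1.2a}$$

$$\frac{g_k(y)g_{k+1}(y)}{g_k(y')g_{k+1}(y')}=\frac{U(y)}{U(y')},\qquad f_{k+1}\propto[z-y][z-y'],\quad y+y'=s+(k+1)h. \tag{1.2b}$$

For $[z]=\sigma(z)$ this is Sakai's elliptic Painlevé equation, $\mathrm{e}$-$\mathrm P(A_0^{(1)})$, in the form due to Noumi, Tsujimoto and Yamada [11, Theorem 1 and Lemma 2]. We have written it additively, with the eight points held fixed. The other two choices of $[z]$ give the multiplicative and additive equations with $E_8^{(1)}$ symmetry [7].

We construct a reduction of (1.1) with six initial values and prove that it is equivalent to (1.2), up to four gauge constants. No relation is imposed on $a_1,\dots,a_8,h$. The reduction is not periodic, since periodicity forces $p_l$ and $q_m$ to grow linearly [12]. It is defined by a local constraint, in the spirit of the similarity reductions of Nijhoff and Walker [10].

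There are three lines of closely related work. Firstly, Ormerod and Rains [13] obtained their non-symmetric discrete Garnier systems, and the Painlevé equations these contain, as periodic and twisted reductions of lattice equations of KdV type. Those reductions cover neither their symmetric systems, which they use for the least degenerate Painlevé equations, nor the elliptic Garnier system [14].

Secondly, an elliptic difference equation was derived from Q4 by Ramani, Carstea and Grammaticos [17], and was realized as a true reduction by Atkinson, Howes, Joshi and Nakazono [2]. Its base points are in special position, and its symmetry group is $W(F_4^{(1)})$; see also [5].

Finally, Atkinson and Yamada [3] related quadrirational Yang–Baxter maps to the elliptic Cremona system, by a mechanism which is not a reduction. We know of no earlier reduction of a quad equation to (1.2) with free parameters.

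We borrow several ideas. The linear problem in Section 2 is a symmetric elliptic difference system of the kind studied by Rains [16] and Yamada [20], and its transformations are isomonodromic in the sense of Borodin [4]. Our maps $E_{ij}$ and $F_{ij}$ are versions of the two involutions in [14]. The link between Thiele's continued fraction and lattice equations of KdV type is known [19], and rational interpolation was used in [11] to construct special solutions of (1.2). What is new is the constraint on (1.1), its consistency, and its equivalence with the general solution of (1.2).

In Section 2 we define the reduction and prove that it is consistent. In Section 3 we identify it with (1.2). Section 4 describes its symmetries, and Section 5 gives explicit solutions.

## 2 Reduction

We use the following standard properties of theta functions. In the two degenerate cases they are elementary statements about trigonometric and ordinary polynomials.

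- **(Θ1)** $\dim\Theta_d(s)=d$, and $\Theta_d(s)\Theta_e(t)\subset\Theta_{d+e}(s+t)$.
- **(Θ2)** If $d\ge2$ and $\theta\in\Theta_d(s)$ vanishes at $c$, then $\theta/[z-c]\in\Theta_{d-1}(s-c)$. For a basis $\theta_1,\dots,\theta_d$, the determinant $\det(\theta_j(z_k))$ is a nonzero constant times $[z_1+\dots+z_d-s]\prod_{j<k}[z_j-z_k]$. When this product is nonzero, the values $\theta(z_k)$ determine $\theta$ and may be prescribed freely.
- **(Θ3)** Elements of $\Theta_2(c)$ are invariant under $z\to c-z$, and $\Theta_2(0)$ is spanned by $[z]^2$ and $[z]^2\kappa(z)$. An element of $\Theta_6(3c)$ that changes sign under $z\to c-z$ is $[2z-c]$ times an element of $\Theta_2(c)$.

We also use

$$\kappa(z)-\kappa(c)=\frac{[z+c][z-c]}{[z]^2[c]^2}. \tag{2.1}$$

Throughout, we assume that no nontrivial rational linear combination of $a_1,\dots,a_8,h$ is a zero of $[z]$. All the changes of parameters below preserve this assumption. "Generic" means outside a proper subvariety, and "very general" means outside a countable union of proper subvarieties.

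We take the lattice parameters to be

$$p_l=\kappa(\alpha_l),\quad q_m=\kappa(\beta_m),\qquad \alpha_{4j+r}=a_{r+1}+jh,\quad \beta_{4j+r}=a_{r+5}+jh\quad(0\le r\le3).$$

An edge from $w$ to $w'$ with parameter $p$ carries the usual Lax matrix

$$L(w,w';p)=\begin{pmatrix}-w'&1\\ p-\lambda-ww'&w\end{pmatrix},\qquad \det L=\lambda-p .$$

For two consecutive edges, multiplication gives

$$L(w',w'';p')L(w,w';p)=P-\lambda I,\qquad P=\begin{pmatrix}p-\delta w'&\delta\\ (p-p')w'-\delta w'^2&p'+\delta w'\end{pmatrix}, \tag{2.2}$$

where $\delta=w-w''$. The eigenvalues of $P$ are $p$ and $p'$.

Suppose these edges lie on a quad satisfying (1.1), with fourth vertex $w'''$. Then the eigenvectors of $P$ are $(1,w')^T$ and $(1,w''')^T$, so both paths round the quad give the same product. Moreover, $L(w,w';p)$ at $\lambda=p'$ sends $(1,w''')^T$ to a multiple of $(1,w'')^T$.

Let $\Phi_{l,m}(\lambda)$ be the product of the eight Lax matrices along any increasing path from $(l,m)$ to $(l+4,m+4)$. Its determinant has eight simple zeros, $\kappa(b_i)$, where

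$$b=b(l,m)=(\alpha_l,\dots,\alpha_{l+3},\beta_m,\dots,\beta_{m+3}).$$

Call a function *admissible for $a$* if it has the form

$$\varphi(z)=\frac{N(z)}{[z]^2D(z)},\qquad N\in\Theta_4(s),\quad D\in\Theta_2(s),\quad D(a_i)\ne0\ \text{ for all } i. \tag{2.3}$$

For another list of parameters, $s$ is recomputed from that list, with the same $h$.

**The reduction.** *At each site with $l+m$ even, we require a function $\varphi_{l,m}$, admissible for $b=b(l,m)$, such that*

$$\Phi_{l,m}(\kappa(b_i))\begin{pmatrix}1\\ \varphi_{l,m}(b_i)\end{pmatrix}=0,\qquad i=1,\dots,8. \tag{2.4}$$

Let us make this explicit at the origin, where $b=a$. Write $\kappa_i=\kappa(a_i)$, and let $(1,W_i)^T$ span the kernel of $\Phi_{0,0}(\kappa_i)$. Taking the horizontal steps first shows that $W_1,\dots,W_4$ are the values at $\lambda=p_0,\dots,p_3$ of the Thiele fraction

$$w_{1,0}+\cfrac{p_0-\lambda}{w_{2,0}-w_{0,0}+\cfrac{p_1-\lambda}{w_{3,0}-w_{1,0}+\cfrac{p_2-\lambda}{w_{4,0}-w_{2,0}}}}. \tag{2.5}$$

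Similarly, $W_5,\dots,W_8$ come from $w_{0,0},\dots,w_{0,4}$. The constraint says that the linear equations $N(a_i)=W_i[a_i]^2D(a_i)$ have an admissible solution.

Put $a_J=\sum_{j\in J}a_j$. By Laplace expansion and (Θ2), the constraint implies, for each six-element set $J$,

$$\sum_{\substack{i,j\in J\\ i<j}}W_iW_j\,\frac{[a_i]^2[a_j]^2[a_i+a_j-s][a_J-a_i-a_j-s]}{\prod_{k\in J\setminus\{i,j\}}[a_i-a_k][a_j-a_k]}=0 .$$

For a five-element set $J$ and generic $W_j$, Cramer's rule gives a unique $(N:D)$, with

$$D(z)\propto\sum_{j\in J}W_j\,\frac{[a_j]^2[a_J-a_j-s]}{\prod_{k\in J\setminus\{j\}}[a_j-a_k]}\,[z-a_j][z+a_j-s]. \tag{2.6}$$

Each $D(a_i)$ is a nonzero linear form in these $W_j$, so the solution is generically admissible. Thus any five of the $W_i$ are free, and (2.4) imposes three conditions at every even site. The system is overdetermined, and our first result is that it is consistent.

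**Theorem 2.1.** *For very general values of $w_{0,0},w_{1,0},\dots,w_{4,0}$ and $w_{0,1}$, there is exactly one solution of (1.1) and (2.4) on $\mathbb Z^2$.*

Let $\mathcal X(a)\subset\mathbb C\times\mathbb P^5$ be the set of data $(w,N:D)$ with $(N,D)$ as in (2.3). By (2.5) and (2.6), the six initial values are birational coordinates on $\mathcal X(a)$.

We note that *an admissible function is determined by any six of its values $\varphi(a_k)$*. Indeed, for two solutions, $ND'-N'D\in\Theta_6(2s)$ vanishes at six points with sum $2s+h-a_i-a_j$, so it is zero by (Θ2).

Call $(N,D)$ *regular* if $D\propto[z-t][z-t']$ with $t+t'=s$, $[t-t']\neq0$ and $N(t)N(t')\ne0$. Generic pairs are regular, and a regular pair is determined by $\varphi$ up to a factor.

We now define two involutions. Fix $i\ne j$, and put

$$W_k=\varphi(a_k),\qquad u(z)=[z-a_i][z-a_j],\qquad v(z)=([z]^2D,\ N)^T .$$

Let $P$ be the matrix with eigenvalues $\kappa_i,\kappa_j$ and eigenvectors $(1,W_i)^T,(1,W_j)^T$. Put $R(\lambda)=P-\lambda I$ and $\delta=P_{12}=(\kappa_i-\kappa_j)/(W_i-W_j)$. The first map is

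$$F_{ij}:\quad (a_i,a_j)\to(-a_i,-a_j),\qquad w^F=w-\delta,\qquad v^F(z)=\frac{[z]^2}{u(z)}R(\kappa(z))\,v(z). \tag{2.7}$$

**Lemma 2.2.** *The map $F_{ij}$ is birational, and its inverse is the map $F_{ij}$ for the new parameters.*

*Proof.* The vector $R(\kappa(z))v(z)$ vanishes at $a_i$ and $a_j$. By (Θ1)–(Θ3), $v^F=([z]^2D^F,N^F)^T$ with $N^F\in\Theta_4(s-a_i-a_j)$ and $D^F\in\Theta_2(s-a_i-a_j)$, where

$$uD^F=[z]^2R_{11}(\kappa(z))D+\delta N. \tag{2.8}$$

The new value of $s$ is indeed $s-a_i-a_j$. For $k\ne i,j$, the value $D^F(a_k)$ is generically nonzero because $W_i,W_j,W_k$ are independent.

Generically $v(-a_i)$ is not proportional to $v(a_i)$. So $v^F(-a_i)$ spans the image of $R(\kappa_i)$, which is the line through $(1,W_j)^T$. Hence $\varphi^F$ is admissible, with $\varphi^F(-a_i)=W_j$ and $\varphi^F(-a_j)=W_i$.

A second application therefore uses the matrix $(\kappa_i+\kappa_j)I-P$, which replaces $R$ by $\operatorname{adj}R$ and $\delta$ by $-\delta$. By (2.1) it returns $w$ and a constant multiple of $v$. Since both spaces are irreducible of dimension six, the map is birational. ∎

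For the second map, put $s'=s+h-a_i-a_j$ and define

$$E_{ij}:\quad (a_i,a_j)\to(h-a_i,h-a_j),\qquad w^E=w,\qquad ND^E-DN^E=U/u, \tag{2.9}$$

with $N^E\in\Theta_4(s')$ and $D^E\in\Theta_2(s')$. The new value of $s$ is $s'$.

**Lemma 2.3.** *The map $E_{ij}$ is birational, and its inverse is the map $E_{ij}$ for the new parameters. For $k\ne i,j$ we have $\varphi^E(a_k)=\varphi(a_k)$.*

*Proof.* Let $(N,D)$ be regular. The left side of the last equation in (2.9) is a linear map from $\Theta_4(s')\oplus\Theta_2(s')$ to $\Theta_6(s+s')$, and the latter space contains $U/u$. For an element of the kernel, $D^E$ vanishes at $t$ and $t'$. Since $[s-s']\neq0$, this forces $D^E=0$ and then $N^E=0$. Both spaces have dimension six, so (2.9) has a unique solution.

We have $N(t)D^E(t)=U(t)/u(t)\ne0$, and likewise at $t'$. The values $N(t)$ and $N(t')$ are free, so $D^E$ is a generic element of $\Theta_2(s')$. By (2.9), $N^E$ does not vanish at its zeros. Thus $(N^E,D^E)$ is generically admissible and regular.

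The function $U/u$ is unchanged by $E_{ij}$, so a second application returns $(-N,-D)$. The last assertion is (2.9) at $z=a_k$. ∎

The composition $T_{ij}=E_{ij}F_{ij}$ sends $a$ to $a+h(e_i+e_j)$. To show that these maps commute, we introduce the linear problem of the reduction.

A *completion* of a regular pair is a solution of

$$ND_*-DN_*=U,\qquad N_*\in\Theta_6(s+h),\quad D_*\in\Theta_4(s+h). \tag{2.10}$$

One completion is $u\cdot(N^E,D^E)$. Evaluation at $t$ and $t'$ shows that any two differ by $\gamma\cdot(N,D)$ with $\gamma\in\Theta_2(h)$. Since $\gamma(h-z)=\gamma(z)$, the matrix

$$A(z)=C(z)\operatorname{adj}C(h-z),\qquad C=\begin{pmatrix}[z]^2D&[z]^2D_*\\ N&N_*\end{pmatrix}, \tag{2.11}$$

does not depend on the completion. The linear problem is $Y(z)=A(z)Y(z-h)$.

**Lemma 2.4.** *Up to scalar functions of $z$, the map $E_{ij}$ fixes $A$, and $F_{ij}$ replaces it by $R(\kappa(z))A(z)R(\kappa(z-h))^{-1}$. For given parameters, $A$ up to a scalar function determines $\varphi$.*

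*Proof.* Take $C=(v,\,uv^E)$. By the proof of Lemma 2.3 we may take

$$C^E=\big(v^E,\,-u(h-z)v\big)=\frac1{u(z)}\,C\begin{pmatrix}0&-u(z)u(h-z)\\1&0\end{pmatrix}.$$

The last matrix is invariant under $z\to h-z$, so it contributes only a scalar to (2.11).

Next consider $[z]^2R(\kappa(z))C/u$. Its first column is $v^F$. Its second column, $[z]^2Rv^E$, has the form required in (2.10) and (2.11) for the new parameters. By (2.1), its determinant is a constant times $[z]^2U(z)u(-z)/u(z)$. So after rescaling the second column by a constant, this matrix is a choice of $C^F$. This proves the rule for $F_{ij}$.

Finally, $\det C=-[z]^2U$. Hence $C(h-a_k)$ is invertible, and $A(a_k)$ has rank one, with image spanned by $(1,\varphi(a_k))^T$. A scalar ratio of two such matrices is finite and nonzero at $a_k$. So the two functions agree at every $a_k$, and therefore coincide. ∎

Let $\Lambda$ be the lattice of $n\in\mathbb Z^8$ with even coordinate sum.

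**Lemma 2.5.** *The assignment $e_i+e_j\mapsto T_{ij}$ extends to a birational action of $\Lambda$ on the disjoint union of the spaces $\mathcal X(a+hn)$, $n\in\Lambda$.*

*Proof.* Let $i,j,k,l$ be distinct. Let $R^{(1)}$ and $R^{(2)}$ be the matrices used in the two steps of $T_{kl}T_{ij}$. By (2.7) and Lemma 2.3, $R^{(2)}R^{(1)}$ is a monic quadratic in $\lambda$ which annihilates $(1,W_r)^T$ at $\lambda=\kappa_r$, for $r=i,j,k,l$.

These conditions determine the product, because the four vectors $(1,W_r,\kappa_r,\kappa_rW_r)$ are independent for generic $W_r$. The product gives the change in $w$ through its coefficient of $\lambda$, and it gives the new $\varphi$ by Lemma 2.4. Therefore $T_{kl}T_{ij}$ is symmetric in its four indices.

In particular, maps with disjoint indices commute, and

$$T_{jk}^{-1}T_{ik}=T_{il}T_{jl}^{-1}\qquad\text{for all } k\ne l \text{ outside }\{i,j\}.$$

There are at least three indices outside $\{i,j\}$, so all these expressions equal a single map $V_{ij}$. Comparing the two expressions with $k=l$ shows that $T_{ik}$ commutes with $T_{jk}$.

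The group generated is thus abelian. Since $V_{ij}V_{jk}=V_{ik}$, it is generated by the eight elements $T_{12},V_{12},\dots,V_{78}$. Its action on the parameters maps it onto $\Lambda\cong\mathbb Z^8$, so this map is an isomorphism. ∎

*Proof of Theorem 2.1.* By Lemma 2.5, a very general point of $\mathcal X(a)$ gives data $(w(n),\varphi_n)$ for every $n\in\Lambda$. On the odd sites of $\mathbb Z^8$ define

$$w(n+e_i)=\varphi_n(a_i+n_ih),$$

and give the edge from $n$ to $n+e_i$ the parameter $\kappa(a_i+n_ih)$.

Fix $n\in\Lambda$ and three distinct directions $i,j,k$. Equation (1.1) is consistent around a cube [1, 10]. So $w(n),W_i,W_j,W_k$ determine values $W_{ij},W_{ik},W_{jk},W_{ijk}$ satisfying (1.1) on all six faces. By (2.2), (2.7) and Lemma 2.3,

$$w(n+e_i+e_j)=W_{ij},\qquad \varphi_{n+e_i+e_j}(a_k+n_kh)=W_{ijk}.$$

Since $W_{ijk}$ is symmetric in its indices, $w$ is well defined on the odd sites. Every face of $\mathbb Z^8$ belongs to such a cube, so (1.1) holds everywhere.

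Embed $\mathbb Z^2$ in $\mathbb Z^8$ by letting the horizontal steps cycle through $e_1,\dots,e_4$ and the vertical steps through $e_5,\dots,e_8$. The restriction of $w$ solves (1.1) with the required $p_l$ and $q_m$. The matrix $\Phi_{l,m}$ becomes the product of Lax matrices from $n$ to $n+(1,\dots,1)$. We may start this path in any direction $e_i$, and doing so gives (2.4). This proves existence.

For uniqueness, take any solution, an even site, and an even site two steps ahead of it. The two matrices $\Phi$ factor as $\Psi R$ and $R'\Psi$, where $R$ and $R'$ have the form (2.2) and $\Psi$ is the common part of the two paths.

At the two zeros of $\det R$, the matrix $\Psi$ is invertible. Hence $\varphi$ determines $R$, and with it the new value of $w$. At the six zeros of $\det\Psi$, both $R$ and $R'$ are invertible. Hence $R$ carries six values of $\varphi$ to six values of the new function, which is thereby determined.

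So the datum at the first site determines that at the second, and for generic data this rule is a map $T_{ij}$. The non-generic data have dimension at most five, so they cannot lead to a very general datum. The rule can therefore be inverted along our orbit as well. All even sites are reached in this way, and the odd sites are given by $w_{l+1,m}=\varphi_{l,m}(\alpha_l)$. ∎

## 3 Correspondence with e-P$(A_0^{(1)})$

The Painlevé variables come from the poles of $\varphi$ and the zeros of its odd part. By (Θ3) we may define $G\in\Theta_2(0)$ and $\hat G\in\Theta_2(h)$ by

$$[2z]\,G(z)=N(z)D(-z)-N(-z)D(z), \tag{3.1}$$

$$[2z-h]\,\hat G(z)=D_*(z)D(h-z)-D_*(h-z)D(z). \tag{3.2}$$

The function $\hat G$ does not depend on the completion. By (2.5), (2.6) and (3.1), the points $D\in\mathbb P\Theta_2(s)$ and $G\in\mathbb P\Theta_2(0)$ are rational functions of the lattice variables.

**Lemma 3.1.** *The following hold for generic data.*

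*(a) The map $\varphi\mapsto(D,G)$ to $\mathbb P^1\times\mathbb P^1$ is dominant. Its generic fibres are the orbits of $\varphi\to c_1\varphi+c_2+c_3\kappa$, with $c_1\neq 0$. At the zeros $t,t'$ of $D$,*

$$\frac{G(t)\hat G(t)}{G(t')\hat G(t')}=\frac{U(t)}{U(t')}. \tag{3.3}$$

*(b) The map $F_{ij}$ fixes $G$ up to a constant factor, and*

$$u(z)D^F(z)D(-z)-u(-z)D^F(-z)D(z)=\delta\,[2z]\,G(z). \tag{3.4}$$

*(c) The map $E_{ij}$ fixes $\hat G$, and*

$$u(z)D^E(z)D(h-z)-u(h-z)D^E(h-z)D(z)=[2z-h]\,\hat G(z). \tag{3.5}$$

*Proof.* (a) Normalize $D=[z-t][z-t']$. Then $D(-t)=[2t][s]$ and $D(h-t)=[2t-h][s-h]$, so that

$$G(t)=[s]N(t),\qquad \hat G(t)=[s-h]D_*(t),$$

and likewise at $t'$. Since $N(t)D_*(t)=U(t)$, we obtain (3.3).

An element of $\Theta_2(0)$ is determined by its values at $t$ and $t'$. So for fixed $D$, the linear map $N\mapsto G$ is onto, with kernel $D\,\Theta_2(0)$. By (Θ3), this gives the stated fibres.

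(b) Equation (3.4) follows from (2.8), because $[z]^2R_{11}(\kappa(z))$ is even. Applying (3.4) to the inverse map gives the same left side up to a constant. Hence $G^F\propto G$.

(c) Put $D_*=uD^E$ in (3.2) to get (3.5). The completion of $\varphi^E$ has $D_*=-u(h-z)D$, which gives the same expression. ∎

**Theorem 3.2.** *Take a solution from Theorem 2.1, and let $D^{(j)}$ and $G^{(j)}$ be the functions attached to the site $(4j,4j)$. Then*

$$f_{2j}(z)=D^{(j)}(z+jh),\qquad g_{2j}(z)=G^{(j)}(z+jh)$$

*are the even terms of a solution of (1.2). Conversely, every very general solution of (1.2) arises in this way, from a four-parameter family of solutions of (1.1).*

*Proof.* The shift from $(0,0)$ to $(4,4)$ is

$$T_{78}T_{56}T_{34}T_{12}=(E_{78}E_{56}E_{34}E_{12})(F_{78}F_{56}F_{34}F_{12}).$$

To see this equality, note that $E_{ij}$ does not change $\varphi(a_k)$ for $k\neq i,j$. Both words therefore use the same four matrices $R$ and end at the same parameters, so they agree by Lemma 2.4.

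Let $\varphi^\flat$ be the result of the four maps $F$, and let $\varphi^+$ be the final function. Their parameters are $-a_i$ and $a_i+h$ respectively, so $U^\flat(z)=U(-z)$ and $U^+(z)=U(z-h)$. Define the intermediate terms by

$$f_1(z)=D^\flat(-z)\in\Theta_2(s+h),\qquad g_1(z)=\hat G^\flat(-z)\in\Theta_2(-h).$$

We verify the four equations leading from $(f_0,g_0)$ to $(f_2,g_2)$.

First, let $\pm x$ be the zeros of $G=g_0$. By (3.4), each map $F$ multiplies $D(x)/D(-x)$ by $u(-x)/u(x)$. Hence

$$\frac{D^\flat(x)}{D^\flat(-x)}=\frac{U(-x)}{U(x)}\,\frac{D(x)}{D(-x)}, \tag{3.6}$$

which is (1.2a) for $k=0$.

Second, if $y,y'$ are the zeros of $f_1$, then $-y,-y'$ are the zeros of $D^\flat$. Since $G^\flat\propto g_0$ is even, equation (3.3) for $\varphi^\flat$ is (1.2b) for $k=0$.

Third, let $x,x'$ be the zeros of $g_1$, with $x+x'=-h$. Then $-x$ and $-x'=h+x$ are the zeros of $\hat G^\flat$. Applying (3.5) four times gives

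$$\frac{D^+(-x)}{D^+(-x')}=\frac{U(x')}{U(x)}\,\frac{f_1(x)}{f_1(x')}.$$

Since $D^+(-x)=f_2(x')$ and $D^+(-x')=f_2(x)$, this is (1.2a) for $k=1$.

Fourth, Lemma 3.1(c) and (Θ3) give $\hat G^+(z+h)\propto\hat G^\flat(-z)=g_1(z)$. So equation (3.3) for $\varphi^+$, with $z$ replaced by $z+h$, is (1.2b) for $k=1$.

The same argument at $(4j,4j)$, with $z$ replaced by $z+jh$, gives (1.2) for $k=2j$ and $k=2j+1$.

For the converse, (1.2) is a birational map, so a very general solution is determined by $(f_0,g_0)$. By Lemma 3.1(a), the fibre of $\mathcal X(a)$ over this point is irreducible, with coordinates $w_{0,0},c_1,c_2,c_3$. Its very general points lie outside the exceptional set of Theorem 2.1. Each gives a solution of (1.1) with the prescribed $(f_0,g_0)$. ∎

In particular, the additive equation with $E_8^{(1)}$ symmetry is a reduction of (1.1) with $p_l=-\alpha_l^{-2}$ and $q_m=-\beta_m^{-2}$.

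## 4 Symmetries

We recall the standard birational action of $W(E_8^{(1)})$ on $\mathbb P^1\times\mathbb P^1$ with eight marked points $Q_1,\dots,Q_8$ [7, 18]. It is generated by three kinds of map:

- the permutations of the points;
- the exchange of the two factors;
- the quadratic transformation $(X,Y)\to(X/Y,1/Y)$, in coordinates where $Q_1=(0,0)$ and $Q_2=(\infty,\infty)$.

The group acts faithfully on the parameters. In our setting, $Q_i$ is the point with $D(a_i)=G(a_i)=0$. A change of variable $z\to\pm z+c$ does not alter the configuration.

**Proposition 4.1.** *The permutations of the eight lattice directions, the map $F_{12}$, and the exchange*

$$\big(a_i;\ D(z),\,G(z)\big)\to\big(a_i-s/2;\ G(z+s/2),\,D(z+s/2)\big)$$

*generate the standard action of $W(E_8^{(1)})$ on very general solutions of the reduction, taken modulo the four gauge constants. Each $T_{ij}$ is the translation by a root. Thus a single step $(l,m)\to(l+1,m+1)$ is, up to relabelling the directions, conjugate to one step of (1.2).*

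*Proof.* By Theorem 2.1 and Lemma 3.1(a), solutions modulo the gauge constants are parametrized by $(D,G)$. The permutations and the exchange are visibly standard generators.

For $F_{12}$, use the coordinates $X=D(a_1)/D(a_2)$ and $Y=G(a_1)/G(a_2)$. Setting $z=-a_1$ and $z=-a_2$ in (3.4) gives

$$[a_1+a_2]\,D^F(-a_r)D(a_r)=-\delta\,G(a_r),\qquad r=1,2.$$

Hence

$$\frac{D^F(-a_2)}{D^F(-a_1)}=\frac XY,\qquad \frac{G^F(-a_2)}{G^F(-a_1)}=\frac1Y.$$

Setting $z=a_k$ in (3.4) shows that $Q_k$ goes to the new point $Q_k$ for $k\ge3$. So $F_{12}$ is the quadratic transformation followed by a transposition.

Equation (3.3) says that $\hat G(s-z)$ is obtained from $G$ by (3.6), with the roles of the two factors exchanged. The passage from $(D,G)$ to $(D,\hat G)$ is therefore a product of standard generators. In the coordinates $(D,\hat G)$, equation (3.5) has the same form as (3.4). So $E_{ij}$ belongs to the group, and hence so does $T_{ij}$.

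On the parameters, $T_{ij}$ is $a\to a+h(e_i+e_j)$. One step of (1.2), after recentring $z$, is $a\to a+h(\frac12,\dots,\frac12)$. Both vectors are roots of $E_8$, and all roots are conjugate under the Weyl group. ∎

## 5 Special solutions

The constraint also has explicit solutions outside the generic case. Let $\zeta(z)=[z]'/[z]$, and define $\xi_{l,m}$ and $\eta_{l,m}$ by

$$\xi_{l+1,m}-\xi_{l,m}=\alpha_l,\qquad \xi_{l,m+1}-\xi_{l,m}=\beta_m,$$

$$\eta_{l+1,m}-\eta_{l,m}=\zeta(\alpha_l),\qquad \eta_{l,m+1}-\eta_{l,m}=\zeta(\beta_m),$$

with $\xi_{0,0}$ very general. Then

$$w_{l,m}=\zeta(\xi_{l,m})-\eta_{l,m}$$

is the non-autonomous form of the elliptic seed solution of Nijhoff and Atkinson [9]. It solves (1.1) by (2.1) and the identity

$$\zeta(x)+\zeta(y)+\zeta(z)-\zeta(x+y+z)=\frac{[x+y][y+z][z+x]}{[x][y][z][x+y+z]}.$$

The same formula solves (1.1) on $\mathbb Z^8$. So at a site with values $w$ and $\xi$, the kernels in (2.4) are given by

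$$\varphi(z)=w+\zeta(z+\xi)-\zeta(z)-\zeta(\xi).$$

This has the form (2.3) with $D=[z+\xi][z-s-\xi]$, where $s$ takes its value at that site. The seed solution therefore satisfies the constraint.

Here $N$, $D$ and $G$ have the common zero $s+\xi$. Summing the increments of $\xi$ along the diagonal, the formulas of Theorem 3.2 give, for even $k$,

$$f_k=[z-x_k][z+x_k-s-kh],\qquad g_k=[z-x_k][z+x_k+kh],\qquad x_k=x_0+ks+k^2h,$$

with $x_0=s+\xi_{0,0}$.

For all $k$, both $f_{k+1}$ and $g_k$ vanish at $-x_k-kh$. These functions therefore satisfy (1.2) once denominators are cleared. The seed solution thus corresponds to motion along the invariant curve through the eight points. This also gives an independent check on the shifts in Theorem 3.2.

## 6 Conclusion

We have obtained all three discrete Painlevé equations with $E_8^{(1)}$ symmetry, with free parameters, from the lattice potential KdV equation. This confirms the expectation of [12] for the highest additive equation. It also shows that Q4 is not needed for the elliptic equation, since the elliptic curve can be carried by the lattice parameters and the constraint.

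Our results concern generic parameters and very general initial values. We have not treated the parameter values at which hypergeometric solutions occur, or the limits to the lower equations in Sakai's list. We have also not decided whether Q4 itself has a reduction to the full elliptic equation.

The reduction has an evident $(d,d)$ analogue, with $N\in\Theta_d(s)$ and $D\in\Theta_{d-2}(s)$. We expect it to give the elliptic Garnier system of [14], but we have not worked out that correspondence here.
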